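\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LO}{\mathbb{L}_{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the $G$-Homotopy Invariance\\
of the Analytic Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
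\maketitle

\begin{abstract}
We give a short proof of Fukumoto's theorem that the $G$-index of the
signature operator of a proper co-compact $G$-manifold is an oriented
$G$-homotopy invariant. Here $G$ is any second countable locally compact
group, and the index lies in the $K$-theory of its maximal or reduced
$C^{*}$-algebra. From the ordinary pull-back of forms we write down an odd
bounded perturbation of the signature operator of $X\sqcup(-Y)$, and we show
that the perturbed operator is invertible by expanding a square.
\end{abstract}

\tableofcontents

\section*{Introduction}

On a closed oriented manifold of even dimension, Hodge theory identifies the
index of the signature operator with the signature of the intersection form,
so this index is a homotopy invariant. The work of Mishchenko and Kasparov
gives the following refinement, which links the Novikov conjecture to operator
$K$-theory.

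\begin{thm}[\cite{Kas95}, \cite{KM}, \cite{HS}]
The index of the signature operator in $K_{0}(C^{*}(\pi_{1}M))$ is an oriented
homotopy invariant of the closed oriented even-dimensional manifold $M$.
\end{thm}

Rosenberg and Weinberger \cite{RW} included the action of a finite group. The
version for proper actions of locally compact groups was stated in \cite{BCH}
and proved by Fukumoto. Throughout, $G$ is a second countable locally compact
Hausdorff group, and $C^{*}(G)$ is its maximal or its reduced $C^{*}$-algebra.
Actions on oriented manifolds preserve the orientation.

\begin{thmalph}[{\cite[Theorem A]{Fu}}]\label{ThmA}
Suppose that $G$ acts isometrically, properly and co-compactly on two oriented
complete Riemannian manifolds $X$ and $Y$ of even dimension, with signature
operators $\partial_{X}$ and $\partial_{Y}$. If there is an orientation
preserving $G$-homotopy equivalence $f\colon Y\to X$, then
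\[
\ind_{G}(\partial_{X})=\ind_{G}(\partial_{Y})\in K_{0}(C^{*}(G)).
\]
\end{thmalph}

Our purpose is to give a simpler proof of this theorem. Maps and homotopies
are only assumed to be continuous, and manifolds need not be connected. The
map $f$ and its homotopy inverse together form a self-map of $X\sqcup(-Y)$, so
Theorem~\ref{ThmA} is a special case of the following statement about a single
manifold.

\begin{thmalph}\label{ThmB}
Suppose that $G$ acts isometrically, properly and co-compactly on an oriented
complete Riemannian manifold $Z$ of even dimension. If there is an orientation
reversing $G$-map $F\colon Z\to Z$ such that $F\circ F$ is $G$-homotopic to
the identity, then $\ind_{G}(\partial_{Z})=0$.
\end{thmalph}

The proof in \cite{Fu} follows Hilsum and Skandalis \cite{HS} and has two
parts. First, since $f^{*}$ need not be $L^{2}$-bounded, it is replaced by an
operator built from a disk bundle, a submersion and a Thom form. The behaviour
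of this operator under composition, homotopy and duality must then be
established. Second, the quadratic form, the scalar product, the grading and
the differential are deformed until the complex becomes acyclic, and one shows
that an acyclic complex has an invertible operator. The same scheme underlies
\cite{PS}, \cite{Wa} and \cite{Sp}. Higson and Roe \cite{HR} give an
alternative to the second part; see also \cite{BR}. They define a signature
for Hilbert--Poincar\'e complexes, prove its invariance using paths of duality
operators, and identify it with the index. This also uses the theorem on
acyclic complexes, and it takes a bounded chain equivalence as its input.

We replace both parts. For the first we use $F^{*}R$, where $R$ is a smoothing
function of the Laplacian. Its properties follow at once from the usual
homotopy formula and the change of variables formula. From it we obtain
bounded operators $J$ and $h$ such that $J+J^{*}$ is odd, $dJ+Jd=0$ and
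$J^{2}+dh+hd=1$. The second part then reduces to the observation that
\[
N=d+tJ+t^{2}h\qquad\text{satisfies}\qquad N^{2}=t^{2}+O(t^{3}).
\]
Indeed, this gives $(N+N^{*})^{2}\geq N^{2}+(N^{*})^{2}\geq t^{2}$ for small
$t>0$, so that $\partial_{Z}+t(J+J^{*})$ is invertible. The scalar product and
the grading stay fixed, and no cohomology of Hilbert modules or closed range
argument appears.

Several ingredients are borrowed. Coupling the two manifolds by a small
multiple of a chain map, twisted by the parity of forms, is an idea of
\cite{HS}. Cut-offs by functions of the Laplacian, and the chain homotopy
joining them to the identity, are used in \cite{PS} and \cite{Wa}, where they
are applied to the Hilsum--Skandalis operator. Lemma~\ref{LemBounded} is
essentially \cite[Proposition 5.4]{Kas16}, and we prove it by a shortened form
of Kasparov's computation. To our knowledge, the estimate in
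Proposition~\ref{PropGap} and the resulting proof are new.

We quote Kasparov's construction of the $G$-index (Theorem~\ref{ThmIndex}),
which is needed to state Theorem~\ref{ThmA}. Otherwise we use only standard
facts on regular operators, convex balls, elliptic regularity and finite
propagation speed. The separate results of \cite{Fu} on almost flat bundles
are not discussed here.

\section{Preliminaries on proper $G$-manifolds}

Fix a left Haar measure on $G$, and let $\Delta$ be the modular function.

\begin{dfn}
A \emph{$G$-manifold} will mean a complete Riemannian manifold $Z$ with an
isometric, proper and co-compact action of $G$. A \emph{$G$-map} is a
continuous equivariant map. A \emph{cut-off function} is a non-negative
$c\in C_{c}(Z)$ with $\int_{G}c(\gm^{-1}z)\,\dif\gm=1$ for all $z\in Z$.
\end{dfn}

A cut-off function can be chosen positive on any given compact set $L$. To see
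this, enlarge $L$ so that $GL=Z$, take a non-negative $a\in C_{c}(Z)$ that is
positive on $L$, and divide it by the invariant function
$\int_{G}a(\gm^{-1}z)\,\dif\gm$.

Every $G$-map $u\colon W\to Z$ of $G$-manifolds is proper. Indeed, if $W=GL$
with $L$ compact, and $C\subset Z$ is compact, then $u^{-1}(C)$ lies in the
compact set $\{\gm\mid \gm u(L)\cap C\neq\emptyset\}\cdot L$. The same
argument applies to $G$-homotopies. A $G$-homotopy equivalence therefore has
degree $\pm1$ on each component. It is \emph{orientation preserving} if all
these degrees are $+1$, and \emph{orientation reversing} if they are all $-1$.

The next lemma is Karcher's smoothing by centres of mass \cite{Kar}. It is
needed only if the given maps and homotopies are not already smooth.

\begin{lem}\label{LemSmooth}
Every $G$-map $u\colon W\to Z$ of $G$-manifolds is $G$-homotopic to a smooth
one. Smooth $G$-maps that are $G$-homotopic are smoothly $G$-homotopic.
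\end{lem}

\begin{proof}
By co-compactness, both manifolds have bounded curvature and positive
injectivity radius, and $u$ is uniformly continuous. Choose $r>0$ so that $4r$
is less than the injectivity radius of $Z$, balls of radius $3r$ in $Z$ are
convex, and each function $\dist(\cdot,z)^{2}$ has positive definite Hessian
on $B(z,4r)$. Choose $\delta>0$ less than the injectivity radius of $W$ so
that $\dist(w,w')\leq\delta$ implies $\dist(u(w),u(w'))<r$. Let $\rho\geq0$ be
a smooth function on $[0,\infty)$, equal to $1$ near $0$ and supported in
$[0,\delta)$. For $\dist(z,u(w))<3r$ define the smooth function
\[
e(w,z)=\int_{B(w,\delta)}\dist(z,u(w'))^{2}\,\rho(\dist(w,w'))\,\dif w'.
\]
Its Hessian in $z$ is positive definite, and $e(w,z)>e(w,u(w))$ whenever
$\dist(z,u(w))\geq2r$. Hence $e(w,\cdot)$ has exactly one critical point
$v(w)$, which lies within $2r$ of $u(w)$. The map $v$ is smooth by the
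implicit function theorem and equivariant by uniqueness. Minimal geodesics
give a $G$-homotopy from $u$ to $v$.

A $G$-homotopy between smooth maps $u_{0}$ and $u_{1}$, run forwards and then
backwards, is a $G$-map $W\times S^{1}\to Z$. Smoothing it as above gives a
smooth $G$-homotopy whose ends are within $2r$ of $u_{0}$ and $u_{1}$. Join
these ends to $u_{0}$ and $u_{1}$ by minimal geodesics and reparametrize.
\end{proof}

\section{A perturbation estimate}\label{SecPert}

This section involves no geometry. Let $\E$ be a countably generated Hilbert
module over a $C^{*}$-algebra $A$, graded by a self-adjoint involution $\tau$.
Let $\Omega\subset\E$ be a dense $\tau$-invariant subspace, and let
$d,d^{*}\colon\Omega\to\Omega$ be linear maps such that
\begin{equation}\label{EqSetting}
\ip{ds,s'}=\ip{s,d^{*}s'},\qquad d^{2}=0,\qquad \tau d\tau=-d^{*}.
\end{equation}
Assume that the closure $D$ of $d+d^{*}$ is regular and self-adjoint, with
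compact resolvent. Then $D(1+D^{2})^{-1/2}$ defines a class
$\ind(D)\in KK(\C,A)=K_{0}(A)$; see \cite{BJ} and \cite{La}.

We write $\LO$ for the $*$-algebra of bounded adjointable operators $P$ on
$\E$ such that both $P$ and $P^{*}$ preserve $\Omega$. All identities
involving $d$ or $d^{*}$ are meant on $\Omega$.

\begin{prop}\label{PropGap}
Suppose that $J,h\in\LO$ satisfy
\[
dJ+Jd=0,\qquad J^{2}+dh+hd=1,\qquad \tau J\tau=-J^{*}.
\]
Then $D_{t}=D+t(J+J^{*})$ is invertible for all small $t>0$, and $\ind(D)=0$.
\end{prop}

\begin{proof}
On $\Omega$ put $N=d+tJ+t^{2}h$ and $N^{*}=d^{*}+tJ^{*}+t^{2}h^{*}$. The first
two hypotheses give
\[
N^{2}=t^{2}(1+C_{t}),\qquad C_{t}=t(Jh+hJ)+t^{2}h^{2}.
\]
Take $t>0$ so small that $\norm{C_{t}}\leq1/2$ and $t\norm{h}\leq1/4$. For
$s\in\Omega$ we have, in $A$,
\begin{align*}
\ip{(N+N^{*})s,(N+N^{*})s}
&=\ip{Ns,Ns}+\ip{N^{*}s,N^{*}s}+\ip{N^{2}s,s}+\ip{s,N^{2}s}\\
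&\geq t^{2}\ip{s,(2+C_{t}+C_{t}^{*})s}\\
&\geq t^{2}\ip{s,s}.
\end{align*}
Since $D_{t}=N+N^{*}-t^{2}(h+h^{*})$ on $\Omega$, it follows that
\begin{equation}\label{EqGap}
\norm{D_{t}s}\geq(t-2t^{2}\norm{h})\norm{s}\geq\tfrac{t}{2}\norm{s}.
\end{equation}

The rest is standard. As a bounded self-adjoint perturbation of $D$, the
operator $D_{t}$ is regular and self-adjoint, with compact resolvent and with
core $\Omega$. For real $\lambda\neq0$ we have
$\norm{(D_{t}+i\lambda)s}\geq\norm{D_{t}s}$, so \eqref{EqGap} gives
$\norm{(D_{t}+i\lambda)^{-1}}\leq2/t$. Taking $\lambda=t/4$, a Neumann series
shows that $D_{t}$ is invertible.

By the third hypothesis $J+J^{*}$ is odd. Thus $(D_{u})_{0\leq u\leq t}$ is a
homotopy of unbounded Kasparov cycles from $D$ to an invertible operator, and
$\ind(D)=0$.
\end{proof}

Now suppose also that $\ep\in\LO$ is a self-adjoint involution that commutes
with $\tau$ and anticommutes with $d$.

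\begin{dfn}
A \emph{chain map} is an element of $\LO$ commuting with $d$ and $\ep$. For
chain maps $S$ and $T$, we write $S\simeq T$ if $S-T=dh+hd$ for some
$h\in\LO$. We put $T'=\tau T^{*}\tau$.
\end{dfn}

The relation $\simeq$ respects linear combinations and products of chain maps.
If $T$ is a chain map, then $T^{*}$ commutes with $d^{*}$ and $\ep$, so $T'$
is a chain map by \eqref{EqSetting}.

\begin{cor}\label{CorVanish}
If there is a chain map $T$ with $T^{2}\simeq1$ and $T'T\simeq-1$, then
$\ind(D)=0$.
\end{cor}

\begin{proof}
We have $T'\simeq T'T^{2}\simeq-T$. Hence $S=\frac12(T-T')$ satisfies
$S\simeq T$, and so $S^{2}\simeq1$. Moreover $S'=-S$, that is,
$\tau S\tau=-S^{*}$. Proposition~\ref{PropGap} now applies to $J=\ep S$.
\end{proof}

\section{The analytic $G$-signature}

\subsection{The $G$-index and bounded operators}

Let $Z$ be an oriented $G$-manifold of dimension $n=2m$. Let $\Omega$ be the
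space of compactly supported smooth complex forms on $Z$, with its usual
topology and with the action $\gm[s]=(\gm^{-1})^{*}s$. Let $d$ be the exterior
derivative and $d^{*}$ its formal adjoint. On $p$-forms put
\[
\tau=i^{p(p-1)+m}\,{*}\,,\qquad \ep=(-1)^{p}.
\]
The signature operator is $\partial_{Z}=d+d^{*}$, graded by $\tau$.
(Conjugation by $i^{p(p-1)/2}$ gives the convention of \cite{Fu}, up to an
overall sign $(-1)^{m}$ of the grading, which does not affect the theorems.)

Following \cite[Section 5]{Kas16}, let $\E$ be the Hilbert $C^{*}(G)$-module
obtained by completing $\Omega$ for the $C_{c}(G)$-valued scalar product
\begin{equation}\label{EqProduct}
\ip{s,s'}_{\E}(\gm)=\Delta(\gm)^{-1/2}\ip{s,\gm[s']}_{L^{2}}.
\end{equation}

\begin{thm}[{\cite[Theorem 5.8]{Kas16}}]\label{ThmIndex}
The closure $D$ of $\partial_{Z}$ in $\E$ is regular and self-adjoint, with
compact resolvent. The class $\ind(D)\in K_{0}(C^{*}(G))$ is the $G$-index
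$\ind_{G}(\partial_{Z})$.
\end{thm}

By \eqref{EqProduct}, equivariant operators on $\Omega$ that are formal
adjoints in $L^{2}$ are also adjoint for $\ip{\cdot,\cdot}_{\E}$. In
particular $\tau$ and $\ep$ extend to self-adjoint involutions of $\E$, and
they commute because $n$ is even. We are therefore in the setting of
Section~\ref{SecPert}.

\begin{dfn}
A linear map $P\colon\Omega\to\Omega$ is \emph{admissible} if it is
continuous, $G$-equivariant and properly supported. The last condition means
that for every $\chi\in C_{c}^{\infty}(Z)$ there is
$\chi_{1}\in C_{c}^{\infty}(Z)$ with $\chi P=\chi P\chi_{1}$ and
$P\chi=\chi_{1}P\chi$.
\end{dfn}

Admissible operators form an algebra. They need not be $L^{2}$-bounded.

\begin{prop}\label{PropR}
There are admissible operators $R,k\in\LO$ with the following properties.
\begin{enumerate}
\item $R$ is self-adjoint, preserves degrees, and commutes with $d$ and $\tau$.
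\item $1-R=dk+kd$.
\item $PR\in\LO$ for every admissible $P$.
\end{enumerate}
\end{prop}

The proof uses the following criterion.

\begin{lem}\label{LemBounded}
Let $P$ be admissible, with a formal adjoint $P^{*}\colon\Omega\to\Omega$. If
$\chi P$ is $L^{2}$-bounded for every $\chi\in C_{c}^{\infty}(Z)$, then $P$
extends to an element of $\LO$.
\end{lem}

\begin{proof}
Let $\pi$ be a unitary representation of $G$ on $\mathcal{H}$, and let
$v\in\mathcal{H}$. For a cut-off function $c$ and $s\in\Omega$ put
\[
V_{c}(s)=\int_{G}\Delta(\gm)^{-1/2}\,\sqrt{c}\,\gm[s]\otimes\pi(\gm)v\,\dif\gm
\ \in L^{2}\otimes\mathcal{H}.
\]
The integrand has compact support because the action is proper. Expanding the
square of the norm and writing the second variable as $\gm\zeta$, we find
\begin{align}
\norm{V_{c}(s)}^{2}
&=\int_{G}\int_{G}\Delta(\gm)^{-1}\Delta(\zeta)^{-1/2}
\ip{s,\gm^{-1}[c]\,\zeta[s]}_{L^{2}}\ip{v,\pi(\zeta)v}\,\dif\gm\,\dif\zeta
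\notag\\
&=\ip{v,\pi(\ip{s,s}_{\E})v},\label{EqNorm}
\end{align}
since $\int_{G}\Delta(\gm)^{-1}\gm^{-1}[c]\,\dif\gm=\int_{G}\gm[c]\,\dif\gm=1$.

Fix $c$. Choose $\chi$ equal to $1$ on $\supp c$, then $\chi_{1}$ with
$\chi P=\chi P\chi_{1}$, and then a cut-off function $c_{1}$ that is positive
on $\supp\chi_{1}$. For some constant $C$ we have
$\norm{\sqrt{c}\,Ps}_{L^{2}}\leq C\norm{\sqrt{c_{1}}\,s}_{L^{2}}$ for all
$s\in\Omega$. Hence $\sqrt{c}\,P=M\sqrt{c_{1}}$ for an operator $M$ on $L^{2}$
of norm at most $C$, and equivariance gives
$V_{c}(Ps)=(M\otimes1)V_{c_{1}}(s)$. As $\pi$ and $v$ are arbitrary,
\eqref{EqNorm} yields
\[
\ip{Ps,Ps}_{\E}\leq C^{2}\ip{s,s}_{\E}
\]
in the maximal group $C^{*}$-algebra, and so also in the reduced one.

The same argument applies to $P^{*}$. It is equivariant and properly
supported, and $\chi P^{*}$ is $L^{2}$-bounded because its formal adjoint has
the form $P\bar\chi=\chi_{1}P\bar\chi$.
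\end{proof}

\begin{proof}[Proof of Proposition \ref{PropR}]
In this proof, functions of $\partial=\partial_{Z}$ are formed in the Hilbert
space of $L^{2}$-forms. Since $Z$ is complete, all powers of $\partial$ are
essentially self-adjoint on $\Omega$, and $e^{it\partial}$ enlarges supports
by a distance of at most $|t|$ \cite{Ch}.

Choose an even real Schwartz function $\varphi$ with $\varphi(0)=1$ and
$\supp\widehat{\varphi}\subset[-1,1]$, and put
$\psi(x)=(1-\varphi(x))/x^{2}$. By the Paley--Wiener theorem,
$\widehat{\psi}$ is also supported in $[-1,1]$. By Fourier inversion, as in
\cite{CGT}, the operators $\varphi(\partial)$ and $\psi(\partial)$ enlarge
supports by at most $1$. They commute with $G$ and with all powers of
$\partial$, so the local elliptic estimates show that they are admissible.
Being functions of the Laplacian $\partial^{2}$, they preserve degrees and
commute with $\tau$. They therefore commute with $d$ and $d^{*}$, the two
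homogeneous components of $\partial$. Set
\[
R=\varphi(\partial),\qquad k=d^{*}\psi(\partial).
\]
Then (1) holds, and $dk+kd=\partial^{2}\psi(\partial)=1-R$. Both $R$ and $k$
are $L^{2}$-bounded, the latter because
$\norm{ks}_{L^{2}}\leq\norm{\partial\psi(\partial)s}_{L^{2}}$ and $x\psi(x)$
is bounded. Their formal adjoints are $R$ and $\psi(\partial)d$. Thus
$R,k\in\LO$ by Lemma~\ref{LemBounded}.

Since $\varphi$ decays rapidly, elliptic regularity shows that $R$ has a
smooth kernel $R(z,z')$, which vanishes for $\dist(z,z')>1$. In a local frame,
$z'\mapsto R(\cdot,z')$ is thus a smooth map into $\Omega$. Applying an
admissible operator $P$ to this map shows that $PR$ has a smooth kernel too.
As $PR$ is properly supported, the conjugate transpose of this kernel defines
a formal adjoint $\Omega\to\Omega$. For the same reason $\chi PR$ has a
compactly supported smooth kernel, and so is $L^{2}$-bounded. Now (3) follows
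from Lemma~\ref{LemBounded}.
\end{proof}

\subsection{Proof of Theorems \ref{ThmA} and \ref{ThmB}}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Lemma~\ref{LemSmooth} we may assume that $F$ is smooth and that there is a
smooth $G$-homotopy $H\colon Z\times[0,1]\to Z$ from $F\circ F$ to the
identity. Both $F$ and $H$ are proper. Hence the pull-back $F^{*}$ and the
de~Rham homotopy operator $Ks=\int_{0}^{1}\iota_{\partial/\partial u}H^{*}s\,\dif u$
are admissible, and
\[
1-F^{*}F^{*}=dK+Kd .
\]
By Proposition~\ref{PropR}, the operator $T=F^{*}R$ is a chain map. We check
the two hypotheses of Corollary~\ref{CorVanish}.

First,
\[
1-T^{2}=(1-R)+(1-F^{*}F^{*})R+F^{*}(1-R)F^{*}R=dh_{0}+h_{0}d,
\]
where $h_{0}=k+(K+F^{*}kF^{*})R$. This operator lies in $\LO$ by
Proposition~\ref{PropR}, so $T^{2}\simeq1$.

Second, let $\alpha,\beta\in\Omega$ be homogeneous. The number
$\ip{\alpha,\tau\beta}_{L^{2}}$ vanishes unless their degrees are
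complementary. In that case it equals $\int_{Z}\bar\alpha\wedge\beta$ times a
constant depending only on the degrees. Since $F$ permutes the components of
$Z$ and has degree $-1$ on each, we obtain
\[
\ip{F^{*}\alpha,\tau F^{*}\beta}_{L^{2}}=-\ip{\alpha,\tau\beta}_{L^{2}}.
\]
Replacing $\alpha$ and $\beta$ by $R\alpha$ and $R\beta$ gives
$T^{*}\tau T=-R\tau R$. Therefore $T'T=-R^{2}\simeq-1$, because $R\simeq1$.

Corollary~\ref{CorVanish} now gives $\ind_{G}(\partial_{Z})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $g\colon X\to Y$ be a $G$-homotopy inverse of $f$. On $Z=X\sqcup(-Y)$
define $F$ to be $g$ on $X$ and $f$ on $Y$. Then $F$ is orientation reversing
and $F\circ F$ is $G$-homotopic to the identity. Reversing the orientation of
$Y$ reverses the grading, and hence the sign of the index. By
Theorem~\ref{ThmB},
\[
\ind_{G}(\partial_{X})-\ind_{G}(\partial_{Y})=\ind_{G}(\partial_{Z})=0.
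\qedhere
\]
\end{proof}

\end{document}
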